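\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Why Does Hillclimbing Find One-Factorizations]{Why Does Hillclimbing Find One-Factorizations: An entropy compression argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large one-factorizations of the complete graph $K_n$ are generated in practice by hillclimbing. The standard method is the algorithm of Dinitz and Stinson from 1987, which repeatedly colours a random edge and uncolours whatever is in the way. It is reliable in experiments, but it was open whether it always terminates, let alone in polynomial time. An even simpler hillclimber recolours a random edge whenever this does not increase the number of conflicts. It has been conjectured to be efficient, both for one-factorizations and for $(\Delta+1)$-edge-colourings of arbitrary graphs.

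We prove that both algorithms run in expected polynomial time from every initial state. The Dinitz--Stinson algorithm needs $O(n^5\log n)$ rounds. The second algorithm finds one-factorizations of $K_n$, $\Delta$-edge-colourings of bipartite graphs, and $(\Delta+1)$-edge-colourings of all graphs. The proof adapts an entropy compression argument of Lengler, Martinsson and Steger: if the algorithm lingered on plateaus, then its trajectory, read backwards, would have a description shorter than its entropy.
\end{abstract}

\section{Introduction}

A \emph{one-factorization} of $K_n$, for even $n$, is a proper colouring of its edges with $n-1$ colours. The \emph{Dinitz--Stinson algorithm}~\cite{DS} searches for one by hillclimbing. It maintains a proper colouring of some of the edges. A colour is \emph{missing} at a vertex if no edge at that vertex has it. A vertex is \emph{live} if some colour is missing at it, and a colour is \emph{live} if it is missing somewhere. In each round a fair coin selects one of two moves, in which all choices are uniformly random.
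\begin{itemize}
\item[(H1)] Choose a live vertex $v$, a colour $c$ missing at $v$, and an uncoloured edge $uv$. Give $uv$ the colour $c$. If $u$ already had an edge of colour $c$, uncolour that edge.
\item[(H2)] Choose a live colour $c$ and two vertices $v,w$ at which it is missing. Give $vw$ the colour $c$, overwriting its old colour if it had one.
\end{itemize}
The number of uncoloured edges never increases, and the algorithm stops when it is zero. For decades this has been the standard way to generate large one-factorizations. As far as we know, its success has been supported only by experiments, and it was not even known that it cannot get trapped.

We also study a second hillclimber, which makes sense for every simple graph $G$ and every number $k$ of colours. Its states are arbitrary colourings $x\colon E(G)\to[k]$, and $\Psi(x)$ denotes the number of \emph{conflicts}, i.e., pairs of adjacent edges of the same colour. In each round the \emph{recolouring algorithm} gives a random edge a random colour, and it undoes the change if $\Psi$ has increased. This is Random Local Search for edge colouring. Observed only in the rounds in which the state changes, it is known as the \emph{mild random walk}.

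The recolouring algorithm has been considered in several communities. Dotan and Linial~\cite{DL} conjectured that on $K_n$ with $n-1$ colours the mild random walk reaches a one-factorization from a random start in $\tilde O(n^4)$ steps. They proved polynomial bounds for modified algorithms, which recolour many edges at once or are allowed to increase $\Psi$. De Meyer, Kardo\v{s}, Lagoutte and Perarnau~\cite{DKLP} showed that with $\Delta+1$ colours the walk terminates almost surely on every graph of maximum degree $\Delta$, and they left its efficiency as a conjecture. Bossek and Sudholt~\cite{BS} proved polynomial bounds for $2\Delta-1$ colours, and for the optimal number of colours on cycles and trees. Their experiments suggest that the same holds for further classes, such as hypercubes and complete bipartite graphs. We are not aware of a previous polynomial bound in any of the three cases of Theorem~\ref{thm:rls} below.

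Our main tool is entropy compression, which goes back to Moser~\cite{Moser}. We use it in the form that Lengler, Martinsson and Steger~\cite{LMS} developed for the $(1+1)$-Evolutionary Algorithm on monotone functions. They compute the entropy of the trajectory forwards, encode the trajectory backwards so that steps of a certain kind are cheap, and observe that all other terms telescope. Entropy compression has also been applied to edge colouring algorithms that were designed for the purpose, see for example~\cite{BD}. Here we apply it to the unmodified heuristics.

\begin{theorem}\label{thm:ds}
For every even $n$ and every initial partial colouring, the Dinitz--Stinson algorithm finds a one-factorization of $K_n$ with probability one. The expected number of rounds is $O(n^5\log n)$.
\end{theorem}

\begin{theorem}\label{thm:rls}
Let $G$ be a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. Assume that
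\begin{itemize}
\item[(a)] $G=K_n$ with $n$ even, and $k=n-1$; or
\item[(b)] $G$ is bipartite and $k\ge\Delta$; or
\item[(c)] $k\ge \Delta+1$.
\end{itemize}
Then from every initial colouring the recolouring algorithm finds a proper $k$-edge-colouring in an expected number of $O(k^4m^2n^2\log(kn))$ rounds.
\end{theorem}

In fact we prove Theorem~\ref{thm:rls} for every symmetric mutation operator that proposes each recolouring of a single edge with probability $\Omega(1/(mk))$. This includes the $(1+1)$-Evolutionary Algorithm, which resamples the colour of each edge independently with probability $1/m$. Case~(b) includes the generation of Latin squares. We do not reach the exponent conjectured in~\cite{DL}: for $K_n$ our bound is $O(n^{10}\log n)$, and the sharper conjectured bounds in~\cite{DL,DKLP,BS} remain open. Our proof also does not cover Stinson's algorithm for Steiner triple systems~\cite{Stinson}.

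Let us explain where the difficulty lies. Towards the end of a run, improvements are rarely available, and the algorithms wander on exponentially large plateaus of constant objective value. So we must first show that every plateau has an exit. For $K_n$ we obtain one by exchanging colours between the edges at two fixed vertices. Such exchanges are classical in design theory, see for example~\cite{AHM}, and they underlie the modified algorithms in~\cite{DL}. The point here is that they can be carried out by single moves without ever losing ground. In cases (b) and (c) we do the same for the alternating paths of K\H{o}nig and the fans of Vizing~\cite{Vizing}; in case (c) the existence of exits is already proved in~\cite{DKLP}.

However, short paths to an exit do not by themselves make a hillclimber efficient. For maximum matchings such paths always exist, and yet hillclimbing can take exponential time~\cite{GW}. Our paths have the additional property that their starting point can be reconstructed from any later step and $O(\log(kn))$ further bits. Hence there are two possibilities. If neighbouring states on a plateau are visited about equally often, then the exits are visited often, and the algorithm makes progress. If they are not, then we can guess where the algorithm came from better than where it goes next, and a backwards encoding saves bits. The total saving is limited by the cost of writing down the final state and the improving steps, and this bounds the runtime.

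Bounding the congestion of paths by reconstructing their starting points is the method of Jerrum and Sinclair~\cite{JS}, and we combine it with the Cauchy--Schwarz inequality as in~\cite{DiaSt}. That bounded entropy makes a reversible chain locally balanced is also the theme of~\cite{LMRRW}. One could instead apply an eigenvalue bound to each plateau separately, but this would pay for the entropy of the state space once per plateau. The encoding pays for it only once.

\section{Preliminaries: properties of sideways updates}

Both algorithms are Markov chains $(X_t)_{t\ge0}$ on a finite set $\Omega$, with a transition matrix $P$ and an integer potential $\Psi\ge0$ that never increases. For the Dinitz--Stinson algorithm, $\Psi$ is the number of uncoloured edges. States with $\Psi=0$ are \emph{solutions}, and $T$ is the first time at which $X_t$ is a solution. A \emph{transition} is a pair $(x,y)$ with $\Psi(x)>0$ and $P(x,y)>0$. It is an \emph{update} if $x\neq y$. It is \emph{sideways} if $\Psi(y)=\Psi(x)$, and \emph{improving} otherwise.

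\subsection{Reversibility}

\begin{proposition}\label{prop:rev}
For both algorithms there are weights $\pi\colon\Omega\to[1,\infty)$ and a number $\Lambda\geq 1$ such that
\begin{align}
\pi(x)P(x,y)&=\pi(y)P(y,x) &&\text{whenever } \Psi(x)=\Psi(y)>0,\label{eq:rev}\\
\sum_{x:\,\Psi(x)>\Psi(y)}\pi(x)P(x,y)&\le\Lambda\,\pi(y) &&\text{for all } y.\label{eq:in}
\end{align}
Let $Z:=\sum_x\pi(x)$. For the recolouring algorithm, $\pi\equiv1$, $\Lambda=1$ and $\ln Z=m\ln k$. For the Dinitz--Stinson algorithm, $\Lambda=n^{10}$ and $\ln Z=O(n^2\log n)$.
\end{proposition}

\begin{proof}
For the recolouring algorithm both claims follow from the symmetry of the mutation operator.

Consider a state $x$ of the Dinitz--Stinson algorithm. Let $d(v)$ be the number of uncoloured edges at $v$, which is also the number of colours missing at $v$. Let $\mu(c)$ be the number of vertices at which $c$ is missing. It is even, since $n$ is even. Let $V(x)$ and $C(x)$ be the numbers of live vertices and live colours, and put
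\[
W(x):=\prod_v d(v)!^{\,2}\prod_c\mu(c)!,\qquad \pi(x):=V(x)C(x)W(x).
\]
For solutions we set $\pi(x):=1=W(x)$ instead.

A given move (H1) with parameters $v,c,u$ has probability $1/(2V(x)d(v)^2)$, and a given move (H2) with parameters $c,\{v,w\}$ has probability $1/(C(x)\mu(c)(\mu(c)-1))$. Multiplied by $\pi(x)$, these become
\begin{equation}\label{eq:cond}
\frac{C(x)W(x)}{2d(v)^2}\quad\text{for (H1)},\qquad
\frac{V(x)W(x)}{\mu(c)(\mu(c)-1)}\quad\text{for (H2)}.
\end{equation}
A sideways update arises from exactly one move. If (H1) uncolours $uv'$, then $d(v)$ decreases by one, $d(v')$ increases by one, and $\mu$ is unchanged. The reverse update is (H1) with parameters $v',c,u$, and it has the same value in~\eqref{eq:cond}. If (H2) overwrites the colour $c'$, then $\mu(c)$ decreases by two, $\mu(c')$ increases by two, and $d$ is unchanged. The reverse update is (H2) with parameters $c',\{v,w\}$, and again the value is the same. This proves~\eqref{eq:rev}.

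An improving update $(x,y)$ colours one more edge. So for given $y$ there are at most $n^2$ choices for $x$, and each satisfies $\pi(x)\le n^2W(x)\le n^8W(y)\le n^8\pi(y)$. This proves~\eqref{eq:in}. Finally, $|\Omega|\le n^{n^2}$ and $\pi\le n^2\,n!^{3n}$.
\end{proof}

An \emph{escape route} from a state $x$ with $\Psi(x)>0$ is a walk that starts in $x$ and consists of sideways updates followed by one improving update. Suppose that we have chosen a route for every such $x$, possibly at random. Let $N_x(y,y')$ be the expected number of times that the route from $x$ uses the update $(y,y')$. We say that the routes have \emph{length} $\ell$ if none has more than $\ell$ updates, and that they have \emph{load} $\rho$ if
\begin{equation}\label{eq:load}
\sum_x\pi(x)N_x(y,y')\le\rho\,\pi(y)P(y,y')\qquad\text{for all updates }(y,y').
\end{equation}

\subsection{Escape routes for the Dinitz--Stinson algorithm}

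\begin{proposition}\label{prop:dsroutes}
The Dinitz--Stinson algorithm has escape routes of length $2n$ and load $8n^2$.
\end{proposition}

\begin{proof}
A \emph{pointer} in a state is a tuple $(u,v,c,w)$ such that $uv$ is uncoloured, $w\ne v$, and $c$ is missing at both $v$ and $w$. Starting from a pointer, we alternate between the following two steps, beginning with A, until an update is improving.
\begin{itemize}
\item[A.] Give $vw$ the colour $c$ by (H2). If this overwrites a colour $c'$, then the new pointer is $(u,v,c',w)$.
\item[B.] Give $uv$ the colour $c$ by (H1). If this uncolours an edge $uv'$, then the new pointer is $(u,v',c,w)$.
\end{itemize}
In step B we have $v'\ne w$, because $uv'$ had colour $c$ while $c$ is missing at $w$. Both steps can be undone from the new state and pointer: the old colour in A is the current colour of $vw$, and the old vertex in B is the other end of the edge of colour $c$ at $u$.

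\emph{Length.} If $u=w$, then the first step is improving. Otherwise, call a pair of steps A, B a \emph{phase}, and let $(u,v_i,c_i,w)$ be the pointer at the start of phase $i\geq0$. We claim that at this time $v_0,\dots,v_i$ are distinct, $c_0,\dots,c_i$ are distinct, and for $j<i$ the edges $wv_j$ and $uv_j$ have colours $c_j$ and $c_{j+1}$, respectively. Assume this for $i$, and assume that phase $i$ is sideways. The old colour $c_{i+1}$ of $wv_i$ differs from $c_0,\dots,c_{i-1}$, which appear on other edges at $w$, and from $c_i$, which is missing at $w$. The edge $uv_{i+1}$ has colour $c_{i+1}$ before step B, so it is none of $uv_0,\dots,uv_i$. The claim follows by induction. As there are only $n-1$ colours, the route ends within $n$ phases.

\emph{Choice of the first pointer.} For a state $x$ with a pointer $(u,v,c,w)$, put
\[
W^\circ:=\frac{W(x)}{d(v)^2\,\mu(c)(\mu(c)-1)}.
\]
By the proof of Proposition~\ref{prop:rev}, sideways steps A and B do not change $W^\circ$. If $C(x)\le V(x)$, we choose uniformly a live vertex $v$, then $u$ and $c$, and then $w$. The last choice is possible because $\mu(c)$ is even. The probability of a given pointer, multiplied by $\pi(x)$, is then $C(x)\mu(c)W^\circ$. If $C(x)>V(x)$, we choose uniformly a live colour $c$, then the ordered pair $(v,w)$, and then $u$. Now the product is $V(x)d(v)W^\circ$. In both cases it is at most $n\min\{V(x),C(x)\}W^\circ$.

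\emph{Load.} Fix an update $(y,y')$. A use of this update by a route is determined by the type of the step, the pointer $(u,v,c,w)$ in $y$, and the number of the phase, since from these data we can undo all earlier steps. Let $x$ be the starting state. Apart from possibly $v_0$ and $c_0$, all vertices and colours that are live in $x$ are live in $y$. Thus $V(x)\le2V(y)$ and $C(x)\le 2C(y)$, and each use contributes at most
\[
2n\min\{V(y),C(y)\}\,W^\circ
\]
to the left-hand side of~\eqref{eq:load}. From now on $d$ and $\mu$ refer to $y$.

If the step is A, then $\pi(y)P(y,y')\ge V(y)d(v)^2W^\circ$ by~\eqref{eq:cond}. The update determines $c$ and $\{v,w\}$. There are two choices for $v$, then $d(v)$ choices for $u$, and $n$ choices for the phase. So these uses contribute at most $4n^2\pi(y)P(y,y')$.

If the step is B, then $\pi(y)P(y,y')\ge C(y)\mu(c)(\mu(c)-1)W^\circ/2$. The update determines $c$ and $\{u,v\}$. There are two choices for $v$, then $\mu(c)-1$ choices for $w$, and $n$ choices for the phase. As $\mu(c)\ge2$, these uses also contribute at most $4n^2\pi(y)P(y,y')$.
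\end{proof}

\subsection{Escape routes for the recolouring algorithm}\label{sec:rls}

In all three cases of Theorem~\ref{thm:rls} we have $k\ge\Delta$. The \emph{cost} of a colour $c$ for an edge $e$ is the number of edges adjacent to $e$ that have colour $c$. The cost of $e$ is the cost of its own colour, and $e$ is \emph{conflicting} if this is positive. Recolouring $e$ changes $\Psi$ by the new cost minus the old cost.

If $e$ is conflicting, then the other $k-1$ colours have total cost at most $2\Delta-3<2(k-1)$, so one of them has cost at most one. To \emph{relax} $e$ means to give it the smallest such colour. This never increases $\Psi$, and it is sideways only if $e$ has cost exactly one both before and after.

Along a route, one conflicting edge will be \emph{marked}, and it plays the role of an uncoloured edge. The \emph{skeleton} is the current colouring with the colour of the marked edge erased. A vertex \emph{misses} a colour if none of its edges has that colour in the skeleton. Every route is cut off after its first improving update. We fix a cyclic order of the edges at each vertex. The following operation imitates (H1); the short case check is in the appendix.

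\begin{proposition}\label{prop:kick}
Suppose that $e=uv$ is marked and that $u$ misses $c$. If $v$ also misses $c$, then recolouring $e$ with $c$ is improving. Otherwise let $e'=vv'$ be the first edge of colour $c$ after $e$ in the cyclic order at $v$. Then we can give $e$ the colour $c$, unless it has it already, and relax $e'$, in such an order that neither update increases $\Psi$. If no update is improving, then afterwards $e'$ is conflicting and $v'$ has no edge of colour $c$.
\end{proposition}

We call this operation the \emph{kick} with \emph{pivot} $v$ and colour $c$. After a sideways kick we move the mark to $e'$. Note that the pivot misses the same colours before and after. Moreover, the old skeleton can be recovered from the new skeleton, the pivot and the colour, because $e$ is the last edge of colour $c$ before $e'$ in the cyclic order at $v$.

Now suppose that $v_0v_1$ is marked, that $v_0$ misses $\alpha$, and that $v_1$ misses $\beta$. Put $\gamma_i:=\alpha$ for odd $i$ and $\gamma_i:=\beta$ for even $i$. The \emph{alternating walk} performs, for $i=1,2,\dots$, the kick with pivot $v_i$ and colour $\gamma_i$, which moves the mark from $v_{i-1}v_i$ to an edge $v_iv_{i+1}$. Afterwards $v_i$ still misses $\gamma_{i+1}$, and $v_{i+1}$ misses $\gamma_i=\gamma_{i+2}$, so the next kick is possible. The walk ends with an improving update, or it \emph{closes}, by which we mean that a sideways kick leads to $v_{i+1}=v_0$.

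\begin{proposition}\label{prop:alt}
The alternating walk ends within $n$ kicks. If it closes, then $G$ is not bipartite, and $v_1$ is determined by $v_0$, by $\alpha$ and $\beta$, and by the sets of edges that have colours $\alpha$ and $\beta$ in the initial skeleton.
\end{proposition}

\begin{proof}
If $\alpha=\beta$, the first kick is improving, so let $\alpha\neq\beta$. Assume that $v_0,\dots,v_i$ are distinct and that the first $i$ kicks are sideways. Afterwards $v_{j-1}v_j$ has colour $\gamma_j$ for $1\le j\le i$. So each of $v_1,\dots,v_{i-1}$ has edges of both colours, while $v_{i+1}$ misses $\gamma_i$. Hence $v_{i+1}$ is a new vertex or equal to $v_0$, which proves the first claim. If $v_{i+1}=v_0$, then $\gamma_i=\beta$, because $v_0v_1$ now has colour $\alpha$. So $i$ is even, and $v_0\dots v_i$ is an odd cycle.

Suppose that the walk closes, and let $1\le j\le i$. The first $j-1$ kicks do not change the set of edges of colour $\gamma_j$ at $v_{j+1}$ in the skeleton, and after the $j$-th kick this set is empty. So in the initial skeleton, $v_jv_{j+1}$ is the only edge of colour $\gamma_j$ at $v_{j+1}$. Thus if we start in $v_0$ and follow edges of colours $\beta,\alpha,\beta,\dots$, we are forced to visit $v_i,v_{i-1},\dots,v_1$. We get stuck in $v_1$, which misses $\beta$. This determines $v_1$.
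\end{proof}

\begin{proposition}\label{prop:rlsroutes}
In each case of Theorem~\ref{thm:rls}, the recolouring algorithm has escape routes of length $O(n)$ and load $O(k^4mn)$.
\end{proposition}

\begin{proof}
Let $\Psi(x)>0$. If $x$ has an edge of cost at least two, then its route consists of relaxing that edge. Otherwise we proceed as follows, making all arbitrary choices in a fixed way.

\emph{Case (a).} We first find a conflicting edge $uv_0$ to mark, a colour $c_0$, and a vertex $w\notin\{u,v_0\}$ such that $v_0$ and $w$ miss $c_0$. Some vertex $a$ has two edges of the same colour. As $a$ has degree $k$, some colour $c_0$ appears on none of its edges. The number of vertices with an odd number of edges of colour $c_0$ is even, and so is $n$. Hence some $b\neq a$ has an even number of such edges. If $b$ has none, we take $v_0=a$ and $w=b$, and we mark a conflicting edge $ua$ with $u\ne b$. Otherwise we take $u=b$ and $w=a$, and we mark an edge $uv_0$ of colour $c_0$. Then $v_0\ne w$, and $v_0$ misses $c_0$ because $uv_0$ has cost one.

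At the start of phase $i\ge0$, the edge $uv_i$ is marked, and $v_i$ and $w$ miss $c_i$. The phase has two steps.
\begin{itemize}
\item[A.] If $uv_i$ has colour $c_i$, relax it. Then change the colour of $wv_i$, which we call $c_{i+1}$, to $c_i$.
\item[B.] Perform the kick with pivot $u$ and colour $c_{i+1}$, which moves the mark to an edge $uv_{i+1}$.
\end{itemize}
The new cost of $wv_i$ in step A is zero, so $\Psi$ does not increase. If the step is sideways, then the old cost was zero as well. In this case $uv_i$ is still conflicting, and both $v_i$ and $w$ now miss $c_{i+1}$. So the kick is possible, $v_{i+1}\neq w$, and the next phase can start.

As in Proposition~\ref{prop:dsroutes}, for $j<i$ the edges $wv_j$ and $uv_j$ have colours $c_j$ and $c_{j+1}$. Since $wv_i$ had cost zero and $w$ missed $c_i$, we get $c_{i+1}\notin\{c_0,\dots,c_i\}$, and therefore $v_{i+1}\notin\{v_0,\dots,v_i\}$. So the route ends within $n$ phases.

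\emph{Case (b).} Mark a conflicting edge. Each of its ends has at most $k-1$ other edges and thus misses a colour. We follow the alternating walk, which cannot close by Proposition~\ref{prop:alt}.

\emph{Case (c).} Now each end of the marked edge misses at least two colours. Choose a vertex $s$ with two edges of the same colour $c_0$, and mark one of them, $st_0$. It has cost one, so $t_0$ misses $c_0$.

In general, suppose that we have reached a skeleton $z_j$ in which $st_j$ is marked and $t_j$ misses $c_j$. Let $c_{j+1}$ be the first colour after $c_j$, in the cyclic order of $[k]$, that $t_j$ misses. If $c_{j+1}\notin\{c_0,\dots,c_j\}$, we perform the kick with pivot $s$ and colour $c_{j+1}$. Unless it is improving, it leads to $z_{j+1}$. We call these kicks the \emph{fan}. In $z_j$ the edges $st_0,\dots,st_{j-1}$ have the colours $c_1,\dots,c_j$, so $t_{j+1}$ is a new vertex, and the fan has at most $\Delta$ kicks. If one of them is improving, the route is complete.

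Otherwise the fan stops with $c_{j+1}=c_i=:\beta$ for some $i<j$. Let $\alpha$ be a colour that $s$ misses in $z_0$, and hence in all of $z_0,\dots,z_j$. None of $c_0,\dots,c_j$ is missed by $s$, so they all differ from $\alpha$. The kicks between $z_i$ and $z_j$ thus use neither $\alpha$ nor $\beta$, and these two skeletons have the same edges of colour $\alpha$ and the same edges of colour $\beta$.

We could start an alternating walk with colours $\alpha,\beta$ and $v_0=s$ after $i$ kicks of the fan, with $v_1=t_i$, or after $j$ kicks, with $v_1=t_j$. Since $t_i\ne t_j$, Proposition~\ref{prop:alt} shows that these two walks cannot both close. The route follows the fan up to the start of a walk that does not close, and then follows this walk.

\emph{Load.} All routes have length $O(n)$. Fix an update $(y,y')$ that recolours a single edge. We count the pairs of a starting state $x$ and a position at which the route from $x$ uses this update. The routes that consist of one relaxation contribute at most one pair.

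In all other routes the update belongs to a kick or to a step A. The edge that is marked at the beginning of this operation is equal or adjacent to the recoloured edge. If two edges take part in the kick, then one of them is the recoloured edge and the other is adjacent to it. The colour of the operation ($c$ for a kick, $c_i$ for step A) is the old or the new colour of the recoloured edge. The skeleton at the beginning of the operation arises from $y$ by erasing the colour of the marked edge and, for the second update of a kick, resetting $e'$ to $c$. So there are only $O(k)$ possibilities for this skeleton, the type and colour of the operation, and the roles of the ends of the marked edge. From here we go backwards.

In case (a) we specify $w$ and the number of the phase. Then we can undo all earlier kicks, and also all earlier steps A, because $c_i$ is the colour of $wv_i$ after step A. This yields the first skeleton, and the original colour of its marked edge yields $x$. There are $O(k\cdot n\cdot n\cdot k)=O(k^3n)$ possibilities.

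In case (b) we specify the second colour of the walk, the number of earlier kicks, and the original colour of the first marked edge. There are $O(k\cdot k\cdot n\cdot k)$ possibilities.

In case (c) the fan can be undone from any pair $(z_r,c_r)$ or $(z_r,c_{r+1})$ once $s$ and $r$ are known. Indeed, $z_r$ and $c_r$ determine $z_{r-1}$, and $c_{r-1}$ is the last colour before $c_r$ that $t_{r-1}$ misses in $z_{r-1}$. At the end, $z_0$ and $c_0$ determine $x$. So for an update in the fan we only need to specify $r\le\Delta$. For an update in the alternating walk we specify the second colour and the number of earlier kicks of the walk. This yields the skeleton $z_r$ in which the walk started, together with $s$ and $\beta$. It remains to specify $r$ and to say whether $\beta=c_r$ or $\beta=c_{r+1}$. Again there are $O(k\cdot k\cdot n\cdot k)$ possibilities.

Since $\pi\equiv1$ and $P(y,y')=\Omega(1/(mk))$, the load is $O(k^4mn)$.
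\end{proof}

\section{Entropy of a run}

From now on we treat both algorithms together and use only \eqref{eq:rev}, \eqref{eq:in} and the escape routes. Fix a starting state $X_0=x_0$ with $h:=\Psi(x_0)\ge1$. The routes show that a solution can be reached from every state. As $\Omega$ is finite, $\tau:=\Exp[T]$ is finite, and clearly $\tau\ge1$. We measure entropy with natural logarithms, and we refer to~\cite{CT} for the basic facts.

Let $g(x)$ be the expected number of times $t<T$ with $X_t=x$, and let $f(x):=\sqrt{g(x)/\pi(x)}$. Then
\begin{equation}\label{eq:total}
\sum_x\pi(x)f(x)^2=\tau,
\end{equation}
and a transition $(x,y)$ is used $\pi(x)P(x,y)f(x)^2$ times in expectation. We measure how unevenly the algorithm visits neighbouring states of a plateau by
\[
\D:=\sum_{(x,y)\text{ sideways}}\pi(x)P(x,y)\big(f(x)-f(y)\big)^2 .
\]
We first compute the entropy of the run in the forward direction, and then we bound it by a backwards encoding.

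\begin{proposition}\label{prop:forward}
\[
\Ent\big((X_t)_{t=0}^T\big)=\Exp\left[\sum_{t=0}^{T-1}\ln\frac1{P(X_t,X_{t+1})}\right]<\infty .
\]
\end{proposition}

\begin{proof}
The probability of a run is the product of its transition probabilities. There are finitely many transitions, so the summands are bounded, and $\tau<\infty$.
\end{proof}

\begin{proposition}\label{prop:backward}
\[
\Ent\big((X_t)_{t=0}^T\big)\le\Exp\left[\sum_{t=0}^{T-1}\ln\frac1{P(X_t,X_{t+1})}\right]+\ln Z+(h+1)\ln(4\Lambda\tau)+1-2\D .
\]
\end{proposition}

\begin{proof}
We describe a code by assigning weights of total sum at most one to the options for each piece of information. An option of weight $q$ has length $\ln(1/q)$. The products of the weights then sum to at most one over all runs, so by Gibbs' inequality the expected total length is at least the entropy.

Put $\theta:=1/(4\tau)$. We first encode the final state $y=X_T$, with weight $\pi(y)/Z$. Then we go backwards in time, and at each state $y$ we encode
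\begin{itemize}
\item[$(i)$] whether the run starts here (weight $\theta$), the previous transition was improving (weight $\theta$), or it was sideways (weight $1-2\theta$);
\item[$(ii)$] if it was improving, the previous state $x$, with weight
\[
\frac{\pi(x)P(x,y)}{\pi(y)}\cdot\frac1\Lambda;
\]
\item[$(iii)$] if it was sideways, the previous state $x$, with weight
\[
\frac{g(x)P(x,y)}{g(y)}=\frac{\pi(x)P(x,y)}{\pi(y)}\cdot\frac{f(x)^2}{f(y)^2}.
\]
\end{itemize}
The weights in $(ii)$ sum to at most one by~\eqref{eq:in}. In $(iii)$ the state $y$ is not a solution and is visited with positive probability, so $g(y)>0$. These weights sum to at most one because the expected number of transitions into $y$ is at most $g(y)$.

Let $I\le h$ be the number of improving transitions of the run. The factors $\pi(x)/\pi(y)$ in $(ii)$ and $(iii)$ telescope, and together with the weight of the final state they give $\pi(x_0)/Z\ge1/Z$. So the length of the encoding is at most
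\[
\sum_{t=0}^{T-1}\ln\frac1{P(X_t,X_{t+1})}+\ln Z+(I+1)\ln\frac1\theta+I\ln\Lambda+T\ln\frac1{1-2\theta}-S,
\]
where $S$ is the sum of $\ln\big(f(X_t)^2/f(X_{t+1})^2\big)$ over all sideways transitions of the run. As $\theta\le1/4$, we have $\ln(1/(1-2\theta))\le4\theta$, so the term with $T$ has expectation at most one.

It remains to show that $\Exp[S]\ge2\D$. By~\eqref{eq:rev}, the reverse of a sideways transition $(x,y)$ is also one. Hence $f(x)$ and $f(y)$ are both positive or both zero, and we omit the pairs of the second kind. Pairing each transition with its reverse, we get
\begin{align*}
\Exp[S]&=\sum_{(x,y)\text{ sideways}}\pi(x)P(x,y)f(x)^2\ln\frac{f(x)^2}{f(y)^2}\\
&=\sum_{(x,y)\text{ sideways}}\pi(x)P(x,y)\big(f(x)^2-f(y)^2\big)\ln\frac{f(x)}{f(y)}\ \ge\ 2\D .
\end{align*}
In the last step we used that $\ln(a/b)\ge2(a-b)/(a+b)$ for $a\ge b>0$.
\end{proof}

\section{Proof of the theorems}

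The encoding cannot be shorter than the entropy, and this limits the unevenness of the visits.

\begin{proposition}\label{prop:even}
$\D\le\frac12\ln Z+h\ln(4\Lambda\tau)+\frac12$.
\end{proposition}

\begin{proof}
Subtract Proposition~\ref{prop:forward} from Proposition~\ref{prop:backward}, and use $h+1\le2h$.
\end{proof}

The escape routes turn this into a bound on the runtime.

\begin{proposition}\label{prop:time}
If there are escape routes of length $\ell$ and load $\rho$, then
\[
\Exp[T]\le2\ell\rho\ln Z+6\ell\rho h\ln(24\Lambda\ell\rho h).
\]
\end{proposition}

\begin{proof}
Let $x=y_0,y_1,\dots,y_{j+1}$ be a route from $x$, so that $j+1\le\ell$ and only $(y_j,y_{j+1})$ is improving. Write $f(x)=\sum_{i<j}(f(y_i)-f(y_{i+1}))+f(y_j)$. By the Cauchy--Schwarz inequality,
\[
f(x)^2\le\ell\Big(\sum_{i<j}\big(f(y_i)-f(y_{i+1})\big)^2+f(y_j)^2\Big).
\]
We average over the choice of the route, multiply by $\pi(x)$, and sum over $x$. By \eqref{eq:total} and~\eqref{eq:load}, this gives
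\[
\tau\le\ell\rho\Big(\D+\sum_{(y,y')\text{ improving}}\pi(y)P(y,y')f(y)^2\Big).
\]
The last sum is the expected number of improving updates, which is at most $h$. Since $\ln(4\Lambda\tau)\ge1$, Proposition~\ref{prop:even} yields
\[
\tau\le\ell\rho\ln Z+b\ln(4\Lambda\tau),\qquad\text{where } b:=3\ell\rho h .
\]
Finally, $b\ln(4\Lambda\tau)=b\ln\frac{\tau}{2b}+b\ln(8\Lambda b)\le\frac\tau2+b\ln(8\Lambda b)$, and the claim follows by rearranging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
We have $h\le n^2$. By Propositions~\ref{prop:rev} and~\ref{prop:dsroutes} we may take $\Lambda=n^{10}$, $\ln Z=O(n^2\log n)$ and $\ell\rho=16n^3$. So Proposition~\ref{prop:time} gives $\Exp[T]=O(n^5\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rls}]
The costs of all edges sum to $2\Psi$. So as long as $\Psi>m/2$, some edge has cost at least two, and relaxing it is improving. Hence each round is improving with probability $\Omega(1/(mk))$. Initially $\Psi\le m\Delta$, so we reach a state with $\Psi\le m/2$ in an expected number of $O(m^2k^2)$ rounds.

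If this state is not a solution, we apply Proposition~\ref{prop:time} to it. By Propositions~\ref{prop:rev} and~\ref{prop:rlsroutes} we have $\Lambda=1$, $\ln Z=m\ln k$ and $\ell\rho=O(k^4mn^2)$. As $h\le m/2$, the expected number of remaining rounds is $O(k^4m^2n^2\log(kn))$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:kick}}

Let $r$ be the number of edges of colour $c$ at $v$ other than $e$. Since $u$ misses $c$, the cost of $c$ for $e$ is $r$. Recall that $e$ is conflicting. If $r=0$, then recolouring $e$ with $c$ is therefore improving.

If $r=1$, we first give $e$ the colour $c$, unless it has it already. The new cost is one, so $\Psi$ does not increase. Now $e'$ is in conflict with $e$, and we relax it. If this is sideways, then $e'$ had cost exactly one, so no other edge at $v'$ has colour $c$. The new colour of $e'$ differs from $c$ and has cost one.

If $r\ge2$, then $e'$ is already conflicting, and we relax it first. Suppose that this is sideways. Then $e'$ had cost exactly one. So $r=2$, the colour of $e$ is not $c$, and $v'$ now has no edge of colour $c$. Moreover, $e'$ is still conflicting. The edge $e$ was in conflict with an edge other than $e'$, and it still is, while the cost of $c$ for $e$ has dropped to one. So giving $e$ the colour $c$ does not increase $\Psi$. If this update is sideways as well, then the old conflict of $e$ was its only one. In particular $e$ was not in conflict with $e'$, and thus $e'$ remains conflicting. \qed

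\end{document}
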